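\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\Wp}{W_{\mathrm{prod}}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\PP}[1]{\textsf{P#1}}

\newtheorem{proposition}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\begin{document}
\title{Chern--Simons invariants and a base point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Cattaneo and Mnev, the Chern--Simons effective action on the cohomology of a framed $3$-manifold solves the quantum master equation and is independent of the metric modulo canonical transformations of a special kind. A simpler proof is given. A base point removes the zero modes of degrees $0$ and $3$. Two metrics may then be compared along a path of propagators supplied by de~Rham theory, and the special form of the transformations is forced by degree.
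\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The perturbative expansion of Witten's Chern--Simons theory \cite{W} builds invariants of framed $3$-manifolds from integrals which, taken one at a time, depend on a metric. Axelrod and Singer \cite{AS} controlled this dependence around an acyclic flat connection. Kontsevich \cite{K} and Bott and Cattaneo \cite{BC} did so around the trivial connection of a rational homology sphere. On a general $3$-manifold the diagrams add up to a function $W$ of the zero modes. It was constructed modulo constants by Costello \cite{Co}, and in full by Iacovino \cite{I1} and by Cattaneo and Mnev \cite{CM}.

Theorem~1 of \cite{CM} concerns the propagator of Hodge theory. It says that $W$ solves the quantum master equation, that its nontrivial part involves only $H^1$, and that, after a framing correction, a change of metric acts through a vector field on $H^1$. The last point is essential. Arbitrary canonical transformations, as in \cite{I1}, do not preserve even the series attached to a homology sphere (cf.\ \cite[\S5]{MW2}).

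In \cite{CM} the argument is first developed for a finite-dimensional model and then transferred to differential forms. The special form of the transformations comes from the identity $K^2=0$ for the chain homotopy, imposed along a whole path of metrics, and from a $dt$-correction given by a convolution of propagators. Since the singularity moves with the metric, the smoothness of this correction calls for an analysis of families as in \cite[\S4]{AS}. The later work \cite{MW1,MW2}, where the flat connection varies too, also differentiates the Hodge decomposition. The point-splitting theory of \cite{I2} avoids compactifications, but is based on different integrals.

In this note we prove the theorem (Theorem~\ref{main} on page~\pageref{main}) using $K^2=0$ for one metric at a time. The first part consists of two algebraic observations. In the second part we show that the diagrams do not change if the propagator $\eta_{12}$ is replaced by
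\[
P_{12}=\eta_{12}+\eta_{20}+\eta_{01},
\]
where $0$ labels a fixed point of the manifold. The differential of $P$ involves only $H^1$ and $H^2$. Hence any path of propagators yields a transformation of the required kind, by one application of Stokes' theorem. No BV integral, no variation of the Green operator and no regularity theorem for convolutions is needed. The price is one more type of boundary face, which vanishes for dimensional reasons. Apart from textbook material, we quote only the compactification of configuration spaces and Hadamard's expansion.

Most ingredients are known. The form $P$ and the dimension count at the base point are due to Bott and Cattaneo \cite{BC}, and are close to the use of a puncture in \cite{K,KT}; see \cite{Wi} for punctures in graph complexes. The odd variables at the vertices come from \cite{AS}, and Lemma~\ref{collapse} from \cite{AS,K,BC}. Paths of propagators are built by de~Rham theory in \cite{BC,I1}. Proposition~\ref{qme} and the idea of Proposition~\ref{ansatz} are in \cite{CM}, where it is also observed that $K^2=0$ would identify the constant term for a homology sphere with the invariant of \cite{BC}. Our contribution is to make this identification for all diagrams and all $3$-manifolds, and to use it as the proof of invariance.

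\section{Effective BV action}

Let $M$ be a closed, connected, oriented $3$-manifold with first Betti number $B_1$. Let $\g$ be a finite-dimensional real Lie algebra with a nondegenerate invariant symmetric form $\langle\,,\rangle$. We fix a basis of $H^\bullet(M)$ whose \emph{representatives}, closed forms $1,\alpha^r,\beta^r,v$ of degrees $0,1,2,3$ with $1\le r\le B_1$, satisfy $\int_M\alpha^r\beta^s=\delta^{rs}$ and $\int_Mv=1$. Summing over repeated indices, put
\[
a=z_0+\alpha^rx^r+\beta^ry^r+v\,z_3 .
\]
Here $z_0,x^r,y^r,z_3$ are $\g$-valued coordinates on $H^\bullet(M,\g)[1]$, of ghost numbers $1,0,-1,-2$. Functions of them are formal power series, and \emph{invariant} refers to the diagonal adjoint action. Signs follow the total degree (form degree plus ghost number), and an integral removes the form along its domain from the left. The BV Laplacian is
\[
\Delta=\langle\de_{z_3},\de_{z_0}\rangle+\langle\de_{x^r},\de_{y^r}\rangle ,
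\]
and the quantum master equation (QME) is $\Delta e^{W/\hbar}=0$, that is, $\frac12\{W,W\}+\hbar\Delta W=0$. For an odd $\g$-valued variable $c$, set
\[
V(c)=\tfrac16\langle c,[c,c]\rangle,\qquad \Wp=\int_MV(a),\qquad W^{111}=\int_MV(\alpha^rx^r).
\]

\begin{proposition}\label{qme}
If $F(x;\hbar)$ is invariant, then $\Wp+F$ solves the QME.
\end{proposition}

\begin{proof}
We have $\{\Wp,\Wp\}=0$ by the Jacobi identity in $H^\bullet(M,\g)$, and $\Delta\Wp=0$ by the antisymmetry of $\langle\,,[\,,]\rangle$. As $F$ depends only on $x$, the one remaining term is $\{\Wp,F\}=\pm\langle[z_0,x^r],\de_{x^r}F\rangle=0$.
\end{proof}

\begin{Def}\label{equiv}
Two actions $\Wp+F_0$ and $\Wp+F_1$ are \emph{equivalent} if there are invariant functions $F_t(x;\hbar)$ and equivariant vector fields $G_t=\langle G_t^r(x;\hbar),\de_{x^r}\rangle$, with coefficients smooth in $t\in I=[0,1]$, such that
\begin{equation}\label{flow}
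\dot F_t=G_t(W^{111}+F_t)+\hbar\operatorname{div}G_t .
\end{equation}
\end{Def}

These are the canonical transformations of \cite[Proposition~5]{CM}, with generator $\langle y^r,G^r_t\rangle$. We write $d_t=dt\,\de_t$.

\begin{proposition}\label{degree}
Let $S=W^{111}+F_t+dt\,R_t$ be an invariant power series in $x$, $y$ and $\hbar$, of total degree zero. If $(d_t+\hbar\Delta)e^{S/\hbar}=0$, then $\Wp+F_0$ and $\Wp+F_1$ are equivalent.
\end{proposition}

\begin{proof}
By degree, $F_t$ depends only on $x$ and $R_t=\langle y^r,G^r_t(x;\hbar)\rangle$. Invariance of $R_t$ is equivariance of $G_t$. The coefficient of $dt$ in the equation is \eqref{flow}.
\end{proof}

\section{Three-manifold invariants}

\subsection{Configuration spaces and the propagator}

For a finite set $A$ and a vector space $E$, let $S_A(E)$ be the space of injections $A\to E$ modulo translations and positive dilations. We use the following facts \cite{FM}, \cite[\S5]{AS}. The space of $n$ distinct points $q_1,\dots,q_n$ of $M$ is the interior of a compact manifold with corners $C_n$. The maps forgetting points extend smoothly, and the maps $C_n\to M$ are fibre bundles. The open faces of codimension one correspond to the subsets $A$ with $|A|\ge2$. A point of such a face is a configuration in which the points of $A$ have merged at some $q$, together with an element of $S_A(T_qM)$.

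In particular $\de C_2$ is the sphere bundle of $TM$, with $u$ the direction from $q_1$ to $q_2$. Let $T$ be the involution of $C_2$ exchanging the points. Subscripts, as in $\gamma_i$ or $\eta_{ij}$, denote pullbacks, and $\int_j$ is the integral over $q_j$.

On the sphere bundle of an oriented Euclidean bundle of rank $3$, with a metric connection $\nabla$ of curvature $\Omega$, we have the angular form
\[
\Theta=\frac1{8\pi}\,\epsilon_{bce}\,u^b\,(\nabla u^c\,\nabla u^e+\Omega^{ce}).
\]
It is closed by the Bianchi identity, it is odd under $u\mapsto-u$, and its fibre integral is $1$. The representatives determine the Poincar\'e dual of the diagonal
\[
\chi_{12}=v_2-\alpha^r_1\beta^r_2+\beta^r_1\alpha^r_2-v_1 .
\]
Like every $T$-odd form on $M\times M$, it pulls back to zero on the diagonal.

Given representatives and a metric $g$, a \emph{propagator} is a smooth $2$-form $\eta$ on $C_2$ with the following properties:
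\begin{description}
\item[P1] $d\eta=\chi$.
\item[P2] $\eta$ pulls back to $-\Theta$ on $\de C_2$, for the Levi-Civita connection of $g$.
\item[P3] $T^*\eta=-\eta$.
\end{description}
Two further properties will be required only where stated:
\begin{description}
\item[P4] $\int_2\eta_{12}\gamma_2=0$ for every representative $\gamma$.
\item[P5] $\int_2\eta_{12}\eta_{23}=0$ for $q_1\ne q_3$.
\end{description}

Let $\square$ be the Hodge Laplacian, $\Pi$ the harmonic projection, and $K=d^*(\square+\Pi)^{-1}$. The \emph{Riemannian propagator} is defined by $(K\psi)_1=\int_2\eta_{12}\psi_2$. It satisfies \PP1--\PP5 with the harmonic representatives. This goes back to \cite{AS}; since acyclicity is assumed there, a short proof is included in Appendix~\ref{app-reg}.

\subsection{The Feynman expansion}

Give each point $q_i$ an odd $\g$-valued variable $c_i$, and put $\de_{ij}=\langle\de_{c_i},\de_{c_j}\rangle$. Then $\de_{ji}=-\de_{ij}$ and $\de_{ii}=0$. Define
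\begin{align*}
\omega_n(\eta,a)&=\Big[\exp\Big(\hbar\sum_{i<j}\eta_{ij}\de_{ij}\Big)V(c_1)\cdots V(c_n)\Big]_{c_i=a_i},\\
Z(\eta,a)&=\sum_{n\ge0}\frac1{n!\,\hbar^n}\int_{C_n}\omega_n(\eta,a).
\end{align*}
The $n$th term has weight $n$ if the coordinates have weight $1$ and $\hbar$ has weight $2$, so the sum makes sense. Since $V$ is odd, a permutation of the points multiplies both $\omega_n$ and the orientation of $C_n$ by its sign.

Expanding the exponential gives the usual sum over trivalent graphs, with $\eta$ on the edges, $a$ on the leaves, and no edge joining a vertex to itself. The integrals are multiplicative under disjoint union. Hence $Z=e^{W/\hbar}$, where the \emph{effective action} $W$ is the sum over connected graphs, a graph with $l$ loops carrying $\hbar^l$. It is invariant, it has ghost number zero, and the graph with one vertex contributes $\Wp$. For the Riemannian propagator we denote it by $W(M,g)$.\footnote{The opposite sign convention for the edges replaces $W(a,\hbar)$ by $-W(-a,-\hbar)$. This affects none of the statements below.}

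Boundary faces are governed by one lemma. Let $E$ be a bundle as in the definition of $\Theta$, and let $\Gamma$ be a graph on a set $A$ of $k\ge2$ vertices. Denote by $\Theta_\Gamma$ the integral of $\prod_{ij\in\Gamma}\Theta_{ij}$ along the fibres of $S_A(E)$, which have dimension $3k-4$.

\begin{Lem}\label{collapse}
\textup{(a)} If $\Gamma$ has a vertex of valence at most two, then $\Theta_\Gamma=0$, unless $k=2$ and $\Gamma$ has exactly one edge.

\textup{(b)} If $\Gamma$ is trivalent, then $\Theta_\Gamma$ is a universal multiple of $\Tr\Omega^2$, and it vanishes unless $k\equiv2\pmod4$.
\end{Lem}

\begin{proof}
Write $w_i$ for the points in a fibre of $E$.

(a) Suppose $i$ is bivalent, with neighbours $j$ and $l$, possibly equal. The involution $w_i\mapsto w_j+w_l-w_i$ is defined almost everywhere and reverses the orientation of the fibre. It exchanges $\Theta_{ij}$ with $-\Theta_{il}$, so it preserves the integrand, and $\Theta_\Gamma=0$. Suppose next that $k\ge3$ and $i$ has valence at most one. Let $j$ be its neighbour, or any other vertex if it has none. Rescaling $w_i-w_j$, with the other points fixed, changes the direction of no edge. So the integrand is annihilated by a nowhere vanishing vertical vector field. Finally, if $k=2$ and there is no edge, the integrand is $1$ and $\Theta_\Gamma=0$.

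(b) Choose an oriented orthonormal frame in which the connection matrix vanishes at a given point of the base. Over that point, $\Theta_{ij}$ is the normalized area form plus a term linear in $\Omega$. The integrand has degree $3k$, so $\Theta_\Gamma$ is a universal quadratic polynomial in $\Omega$. Being $SO(3)$-invariant, it is a multiple of $\Tr\Omega^2$. As $k$ is even, $w\mapsto-w$ reverses the orientation of the fibre. It multiplies the integrand by $(-1)^{3k/2}$, so $\Theta_\Gamma=0$ unless $k/2$ is odd.
\end{proof}

\subsection{Vertices carrying the unit}

In this subsection $\eta$ is the Riemannian propagator. Property \PP5 says nothing about a double edge, so we treat this case first.

\begin{Lem}\label{double}
$\int_2\eta_{12}^2=0$.
\end{Lem}

\begin{proof}
Let $b$ be a $2$-form on $M$, and apply Stokes' theorem to $\eta_{12}\eta_{23}\eta_{31}b_1$ on $C_3$. Each term of its differential has zero integral over $q_2$, by \PP4 or \PP5. The face $\{1,2,3\}$ contributes zero by Lemma~\ref{collapse}(a). Each of the other three faces contributes $\pm\int_{C_2}\eta_{12}^2b_1$. A sum of three signs is not zero, so this integral vanishes for every $b$.
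\end{proof}

Together with \PP4 and \PP5, this gives the following rule.
\begin{itemize}
\item[$(*)$] Suppose $q_j$ occurs in at most two factors of a product of propagators and representatives. Then the integral over $q_j$ vanishes, unless those factors are representatives of total degree $3$.
\end{itemize}

\begin{proposition}\label{ansatz}
$W(M,g)=\Wp+F(x;\hbar)$ with $F$ invariant.
\end{proposition}

\begin{proof}
In a connected graph with more than one vertex, every vertex meets an edge. If one of its leaves carries $z_0$, whose representative is $1$, the graph vanishes by $(*)$. So $W-\Wp$ is independent of $z_0$, the only coordinate of positive ghost number. Having ghost number zero, it depends only on $x$.
\end{proof}

\subsection{The pointed propagator}

Fix $q_0\in M$. Let $C_n^*$ be the fibre over $q_0$ of the compactified space of points $q_0,q_1,\dots,q_n$. For any propagator $\eta$, put
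\[
P_{ij}=\eta_{ij}+\eta_{j0}+\eta_{0i}=-P_{ji},\qquad \bar a=\alpha^rx^r+\beta^ry^r .
\]
Define $Z(P,\bar a)$ as before, integrating over $C_n^*$, and define $F^\eta$ by
\[
Z(P,\bar a)=e^{(W^{111}+F^\eta)/\hbar}.
\]
By degree, $F^\eta$ depends only on $x$ and $\hbar$.

\begin{proposition}\label{same}
For the Riemannian propagator, $F^\eta$ is the function $F$ of Proposition~\ref{ansatz}.
\end{proposition}

\begin{proof}
We may set $y=0$. Expand every $P_{ij}$ into its three summands. If $\eta_{0i}$ is chosen on some edge $ij$, then $q_j$ occurs in at most two factors, each a propagator or a $1$-form $\alpha^r$. The term vanishes by $(*)$. The same holds for $\eta_{j0}$, with $q_i$ in place of $q_j$. What remains is $Z(\eta,\alpha^rx^r)=e^{(W^{111}+F)/\hbar}$.
\end{proof}

\subsection{Dependence on the propagator}

From now on \PP5 plays no role. Put $D=d+d_t$. A \emph{family} consists of:
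\begin{itemize}
\item closed forms $\alpha^r,\beta^r,v$ on $M\times I$, restricting to representatives for each $t$, with $\alpha^r$ pulling back to zero on $\{q_0\}\times I$;
\item a metric and a metric connection on the bundle $TM\times I\to M\times I$;
\item a $2$-form $\eta$ on $C_2\times I$ satisfying \PP1--\PP3, with $D$ in place of $d$ and with the angular form of this connection.
\end{itemize}

\begin{Lem}\label{join}
Any two propagators, with their representatives and Levi-Civita connections, are the ends of a family.
\end{Lem}

\begin{proof}
Join representatives $\gamma$ and $\gamma+d\xi$ by $\gamma+D(t\xi)$. For $\gamma=\alpha^r$, normalize the function $\xi$ by $\xi(q_0)=0$. Join the metrics and the metric connections in any way. Using a collar, choose a $T$-odd $2$-form $\eta'$ on $C_2\times I$ that pulls back to the given propagators at the ends and to $-\Theta$ on $\de C_2\times I$.

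The form $\varepsilon=\chi-D\eta'$ is closed and $T$-odd, and it pulls back to zero on the whole boundary. Its class lies in the odd part of
\[
H^3\big(C_2\times I,\de(C_2\times I)\big)\cong H^2(C_2,\de C_2)\cong H^2(M^2,\Diag).
\]
Since $T$ fixes the diagonal, this is the odd part of $H^2(M^2)$. So $[\varepsilon]$ is a linear combination of the classes of
\[
dt\,(\beta^r_2-\beta^r_1),\qquad dt\,(\alpha^r_1\alpha^s_2+\alpha^s_1\alpha^r_2).
\]
These are exactly the changes in $\chi$ caused by adding $dt\,\beta^r$ to $v$, and $dt\,\alpha^s$ to $\beta^r$. Such corrections leave the ends unchanged, and we use them to make $[\varepsilon]=0$. Then $\varepsilon=D\lambda$, with $\lambda$ odd and pulling back to zero on the boundary. Take $\eta=\eta'+\lambda$.
\end{proof}

Fix a framing $f$ of $M$. For a connection on $TM$ with matrix $\theta$ in this framing, let
\[
\CS(\theta,f)=-\frac1{8\pi^2}\int_M\Tr\Big(\theta\,d\theta+\frac23\theta^3\Big).
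\]
It depends on $f$ only up to homotopy. In a family, $\int_M\Tr\Omega^2=8\pi^2d_t\CS$. We write $\theta_g$ for the Levi-Civita connection of $g$.

\begin{proposition}\label{variation}
There is a series $\phi\in\hbar^2\RR[[\hbar^2]]$, depending only on $\g$, such that the actions $\Wp+F^\eta+\phi\CS(\theta_g,f)$ of any two propagators are equivalent.
\end{proposition}

\begin{proof}
Join the propagators by a family, and form $\omega_n=\omega_n(P,\bar a)$ on $C_n^*\times I$. The forms $\alpha^r,\beta^r,v$ pull back to zero on $\{q_0\}\times I$, the last two by degree. Hence
\[
DP_{ij}=\chi_{ij}-v_j+v_i=-\alpha^r_i\beta^r_j+\beta^r_i\alpha^r_j .
\]
On functions of $c_i=\bar a_i$, the chain rule gives $\de_{x^r}=\sum_i\alpha^r_i\de_{c_i}$ and $\de_{y^r}=\sum_j\beta^r_j\de_{c_j}$. So $\Delta$ acts as $-\sum_{i<j}DP_{ij}\,\de_{ij}$. Since $D\bar a=0$, we get $(D+\hbar\Delta)\omega_n=0$, and Stokes' theorem yields
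\begin{equation}\label{stokes}
(d_t+\hbar\Delta)\int_{C_n^*}\omega_n=(-1)^{n+1}\int_{\de C_n^*}\omega_n .
\end{equation}
There are two kinds of faces.

\emph{A set $A$ of $k\ge1$ points collapses to $q_0$.} A leaf at a vertex of $A$ pulls back to zero. So we may assume that at least $3k/2$ edges meet $A$. On the face, such an edge carries
\[
-(\Theta_{ij}+\Theta_{j0}+\Theta_{0i})\quad\text{if }i,j\in A,\qquad\quad
-\Theta_{0i}\quad\text{if }i\in A,\ j\notin A,
\]
because in the second case $\eta_{ij}=\eta_{0j}$ cancels $\eta_{j0}$. In a parallel orthonormal frame along $\{q_0\}\times I$, the form $\Theta$ is the normalized area form. All these $2$-forms therefore come from $S_{A\cup\{0\}}(\RR^3)$, which has dimension $3k-1$. Their product is zero.

\emph{A set $A$ of $k\ge2$ points collapses away from $q_0$.} Now $P_{ij}=-\Theta_{ij}$ for $i,j\in A$, and all other factors depend only on the merged configuration. By Lemma~\ref{collapse}, the subgraph on $A$ must be a single edge with $k=2$, or else trivalent.

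For a single edge, say $A=\{1,2\}$, we have $\bar a_1=\bar a_2$ and $P_{1j}=P_{2j}$. The remaining edges act on $c_1,c_2$ only through $\de_{c_1}+\de_{c_2}$, so we may set $c_1=c_2=c$ before applying them. But
\[
\de_{12}V(c_1)V(c_2)\big|_{c_1=c_2=c}=\pm\tfrac14\langle[c,c],[c,c]\rangle=0
\]
by the Jacobi identity.

A trivalent subgraph has no leaves and is not attached to the other vertices, so the integral factors. By Lemma~\ref{collapse}(b), the sum of these subgraphs on $A$, integrated over their shape and their position in $M$, is $\hbar^{3k/2}\ell_k\,d_t\CS$. The number $\ell_k$ depends only on $k$ and $\g$, and vanishes unless $k\equiv2\pmod4$. Moving this $1$-form past the integral over the other points gives the sign $(-1)^{n-k}=(-1)^n$. By permutation symmetry, \eqref{stokes} becomes
\[
(d_t+\hbar\Delta)\int_{C_n^*}\omega_n=-\sum_k\binom nk\hbar^{3k/2}\ell_k\;d_t\CS\int_{C^*_{n-k}}\omega_{n-k}.
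\]
Divide by $n!\,\hbar^n$ and sum over $n$. With $\phi=\sum_k\ell_k\hbar^{1+k/2}/k!\in\hbar^2\RR[[\hbar^2]]$, the result is
\[
(d_t+\hbar\Delta)\big(e^{\phi\CS/\hbar}Z(P,\bar a)\big)=0 .
\]
Proposition~\ref{degree} now applies to $S=\hbar\log Z(P,\bar a)+\phi\CS$.
\end{proof}

\subsection{The invariant}

Call the representatives \emph{multiplicative} if their span is closed under the wedge product. Following \cite{CM}, call $M$ \emph{formal} if such representatives exist. Let $\MC$ be the critical locus of $W^{111}$, that is, the Maurer--Cartan set. The restriction of a series to $\MC$ is its class modulo the derivatives of $W^{111}$. The coefficient of $\hbar^l$ in $F$ is denoted by $F^{(l)}$.

\begin{thm}[Cattaneo--Mnev]\label{main}
Let $M$ be a closed, connected, oriented $3$-manifold and $\g$ a quadratic Lie algebra.
\begin{enumerate}
\item For every metric $g$, the action $W(M,g)$ solves the QME and equals $\Wp+F(x;\hbar)$ with $F$ invariant. If $B_1=0$, it equals $\frac12\langle z_3,[z_0,z_0]\rangle+F(\hbar)$. If $B_1=1$, or if the harmonic representatives are multiplicative, then $F^{(0)}=0$ and $F^{(1)}$ is the sum of the wheel graphs.
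\item There is $\phi\in\hbar^2\RR[[\hbar^2]]$, depending only on $\g$, such that
\[
\widetilde W(M,g,f)=W(M,g)+\phi\CS(\theta_g,f)
\]
solves the QME and is independent of $g$ up to equivalence in the sense of Definition~\ref{equiv}.
\item If $B_1=0$, then $F(\hbar)+\phi\CS(\theta_g,f)$ is an invariant of $(M,f)$. If $M$ is formal, then $\widetilde W$ is equivalent, for every $g$, to an action with $F^{(0)}=0$, defined by a propagator with multiplicative representatives and property \PP4. Its one-loop part on $\MC$ is independent of all choices, and equals that of $W(M,g)$ for the metrics in the last sentence of \textup{(1)}.
\end{enumerate}
\end{thm}

\begin{proof}
The first two sentences of (1) follow from Propositions~\ref{ansatz} and~\ref{qme}. In the situation of the third, a vertex with one edge and two leaves gives the factor $\int_2\eta_{12}\alpha^r_2\alpha^s_2$. This vanishes, either because $\alpha^r\alpha^s=0$ or by \PP4. Every tree with an edge has such a vertex, and so does every one-loop graph other than a wheel.

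Adding a constant preserves the QME, so (2) follows from Propositions~\ref{same} and~\ref{variation}. If $B_1=0$, then $G_t=0$ in \eqref{flow}, which gives the first claim of (3). The rest follows from Propositions~\ref{same} and~\ref{variation} together with Proposition~\ref{formal} below.
\end{proof}

\begin{Rem}
Theorem~1 of \cite{CM} asserts $F^{(0)}=0$ for formal $M$, by reference to Proposition~7 there, which assumes that the representatives in use are multiplicative. We have spelled out this hypothesis in (1), because it cannot be dropped. On $(\RR/2\pi\mathbb Z)^3$ take
\[
g=\sum_{b,c=1}^2h_{bc}\,ds_b\,ds_c+ds_3^2,\qquad
h=\frac53\begin{pmatrix}1&0\\0&1\end{pmatrix}+\frac43\begin{pmatrix}\cos s_3&\sin s_3\\ \sin s_3&-\cos s_3\end{pmatrix}.
\]
The forms $ds_r$ and $h_{1c}\,ds_c\wedge ds_3$ are harmonic. The exact part of $ds_1\wedge ds_3$ is $d\sigma$, with $\sigma=\frac45(\sin s_3\,ds_1-\cos s_3\,ds_2)$, and $\int\sigma\,d\sigma\ne0$. So at $x^2=0$ the tree with four leaves is a nonzero multiple of $\langle[x^1,x^3],[x^1,x^3]\rangle$. Part (3) says what holds for an arbitrary metric.
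\end{Rem}

\appendix

\section{The formal case}

We first recall how to impose \PP4; compare \cite[Lemma~3]{CM}. Let $\eta$ be a propagator, or a family in which no pairing $\int_M\gamma\gamma'$ of representatives has a $dt$-component. Then $(\Pi\psi)_1=\int_2\chi_{12}\psi_2$ is the orthogonal projection onto the span of the representatives, with coefficients in forms on $I$. It commutes with $D$. Write $\Pi_i$ for its action in the variable $q_i$.

\begin{Lem}\label{project}
The form $(1-\Pi_1)(1-\Pi_2)\eta$ satisfies \PP1--\PP4. It agrees with $\eta$ at any end of $I$ where $\eta$ satisfies \PP4.
\end{Lem}

\begin{proof}
For a representative $\gamma$, the form $\int_2\eta_{12}\gamma_2$ is smooth, since $C_2\to M$ is a bundle with compact fibres. By Stokes' theorem, \PP1 and \PP2, its differential is a sum of two terms $\pm\gamma$. They cancel, as $\gamma$ is not exact. Hence the correction $\Pi_1\Pi_2\eta-\Pi_1\eta-\Pi_2\eta$ is smooth on $M^2\times I$, closed and $T$-odd. In particular it pulls back to zero on the diagonal, so \PP1--\PP3 persist. Finally, \PP4 is equivalent to $\Pi_2\eta=0$.
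\end{proof}

\begin{proposition}\label{formal}
Any metric and any representatives admit a propagator satisfying \PP4. Consider all propagators if $B_1\le1$, and otherwise those with multiplicative representatives and property \PP4. For these, $F^\eta$ has no tree part, and its one-loop part on $\MC$ is independent of $\eta$.
\end{proposition}

\begin{proof}
Changing the representatives changes $\chi$ by the differential of a $T$-odd form on $M^2$. Add this form to the Riemannian propagator and apply Lemma~\ref{project}. This proves the first claim.

For the rest, it suffices to join two propagators of the stated class by a family with
\begin{equation}\label{trees}
\int_2P_{12}\,\alpha^r_2\alpha^s_2=0,\qquad\int_M\alpha^r\alpha^s\beta^p=0 .
\end{equation}
Indeed, a tree with an edge has two vertices with two leaves each, and at most one leaf carries $y$. So it vanishes by the first equation. By the second, the graph with one vertex has no $dt$-component. Thus $F_t$ and $G_t$ are divisible by $\hbar$, and \eqref{flow} gives $\dot F^{(1)}_t=G_t^{(1)}(W^{111})$, which vanishes on $\MC$.

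If $B_1\le1$, then $\alpha^r\alpha^s=0$ and any family will do. Let $B_1\ge2$. We argue as in \cite{Ko}. Multiplicativity gives $\alpha^r\beta^s=\delta^{rs}v$, so the $\alpha^r$ are linearly independent at a point where $v\ne0$. Hence $B_1\le3$, and $\alpha^1\alpha^2$ is a nonzero combination of the $\beta^r$. By Poincar\'e duality, $B_1=3$ and $m=\int_M\alpha^1\alpha^2\alpha^3\ne0$. It follows that
\[
\alpha^1\alpha^2=m\beta^3,\quad\alpha^2\alpha^3=m\beta^1,\quad\alpha^3\alpha^1=m\beta^2,\quad\alpha^1\alpha^2\alpha^3=mv .
\]
In the proof of Lemma~\ref{join}, join the $\alpha^r$ as before, and define $\beta^r$ and $v$ on $M\times I$ by these formulas.

No correction is then needed. To see this, let $\kappa$ be a monomial of degree four in the six $1$-forms $\alpha^r_1,\alpha^r_2$. Such monomials span $H^4(M^2)$. We have $\chi\kappa=0$, this being of degree seven in six $1$-forms. Likewise $\kappa$ vanishes on the diagonal. At both ends $\int_{C_2}\eta\kappa=0$ by \PP4. Stokes' theorem gives $\int_{C_2\times I}\varepsilon\kappa=0$, and so $[\varepsilon]=0$ by Poincar\'e duality on $M^2$.

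Any product of four $\alpha$'s on $M\times I$ is zero. This gives the second equation in \eqref{trees}, and allows us to impose \PP4 on the family by Lemma~\ref{project}. In $\int_2P_{12}\beta^r_2$ the first two summands then vanish by \PP4, and the third by degree. This is the first equation.
\end{proof}

\section{Regularity of the Riemannian propagator}\label{app-reg}

Near the diagonal write $q_2=\exp_{q_1}w$, with $w=\rho u$ and $|u|=1$. Then $(q_1,u,\rho)$ are coordinates on $C_2$ near its boundary. Let $\tau$ be parallel transport along the geodesic. Hadamard's expansion states that the kernel of $(\square+\Pi)^{-1}$ has the form
\[
\frac{\tau+U}{4\pi\rho}+U',\qquad U,U'\text{ smooth on }M\times M,\quad U=O(\rho^2).
\]
See \cite[\S17.4]{H}; for operators on bundles, integrate in time the heat kernel expansion of \cite[\S2.5]{BGV}.

Apply $d^*$. The covariant derivatives of $\tau$ and $U$ vanish on the diagonal. So all terms have smooth coefficients on $C_2$, except the one where $1/\rho$ is differentiated and multiplies $\tau$. That term is the Euclidean kernel, with the tangent spaces identified by $\tau$. Thus
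\[
\eta=-\frac1{8\pi\rho^2}\,\epsilon_{bce}\,u^b\vartheta^c\vartheta^e+\sigma,\qquad\vartheta=\tau^{-1}dq_2-dq_1,
\]
where $\sigma$ is a smooth section of the pullback of $\Lambda^2T^*(M\times M)$ to $C_2$. The Jacobi equation gives
\[
\vartheta=\nabla w+O(\rho^2)=u\,d\rho+\rho\,(\nabla u+\rho\,\nu),
\]
with $\nu$ smooth on $C_2$. The term $u\,d\rho$ drops out against $\epsilon_{bce}u^b$. Hence $\eta$ is smooth on $C_2$, and its boundary value differs from $-\Theta$ by a form annihilated by the vertical vectors of $\de C_2\to M$.

Properties \PP1 and \PP3 are the kernel versions of $dK+Kd=1-\Pi$ and of the graded symmetry of $K$ for the pairing $\int_M\psi\psi'$. They show that the difference just found is closed and odd. A closed horizontal form is a pullback from $M$, hence even. So the difference is zero, which is \PP2. Property \PP4 is $K\Pi=0$. Finally, $\int_2\eta_{12}\eta_{23}$ is smooth for $q_1\ne q_3$, and by Fubini's theorem it is, up to sign, the kernel of $K^2=0$. This is \PP5.

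\end{document}
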